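\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cost}{cost}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\bS}{\mathbf{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{hyp}[thm]{Assumption}
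\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of the global law for heavy-tailed conjugate kernels]{A short proof of the global law for conjugate kernel matrices with heavy-tailed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 68T07}
\keywords{Conjugate kernel, heavy-tailed weights, moment method, traffic distribution, even subgraphs}

\begin{abstract}
Let \(Y=f(WX)/\sqrt m\), where \(W\) has independent symmetric heavy-tailed entries, \(X\) has independent symmetric light-tailed entries, and \(f\) is a smooth odd activation. Guionnet and Piccolo computed the limiting traffic distribution of \(Y\) and the limiting moments of \(YY^\top\), and obtained a global law under a further hypothesis on the entries. We give a short proof of all these results. We expand one characteristic function into sines and cosines, which yields a sum over even subgraphs, and we find the leading terms by comparing vertices with edges in two auxiliary graphs. The same expansion bounds the limiting moments, so the further hypothesis is not needed.
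\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper concerns the eigenvalues of the conjugate kernel matrix \(YY^\top\) of a neural network with one hidden layer. Up to normalization \(Y=f(WX)\), where \(W\) holds the weights, \(X\) holds the data, and \(f\) acts on each entry. The limiting spectrum was found by Pennington and Worah~\cite{PW} for Gaussian entries and by Benigni and P\'ech\'e~\cite{BP} for other light-tailed entries. Guionnet and Piccolo~\cite{GP} then treated heavy-tailed weights, such as stable or sparse ones. In that setting a few entries dominate each row of \(W\), and two neurons whose large weights read the same input stay correlated as the dimension grows. They showed that the moments of \(YY^\top\) still converge, to explicit limits that are not universal.

Here we give a simpler proof of their theorem, including the formula for the limit, the convergence in traffic distribution and the global law. It needs no cumulants, no case analysis of crossing partitions and no concentration inequality.

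\subsection{Model and main results}

The matrices \(W\in\R^{p\times n}\) and \(X\in\R^{n\times m}\) are independent and have i.i.d.\ entries, with laws \(\nu_w\) and \(\nu_x\) respectively. Only \(\nu_w\) depends on \(n\).

\begin{hyp}[Weights and data]\label{hyp1}
\leavevmode
\begin{enumerate}
\item[(a)] The law \(\nu_w\) is symmetric, and \(\Psi_n(\lambda)\coloneqq n\left(\E e^{\ii\lambda W_{11}}-1\right)\) converges to a real function \(\Phi(\lambda)\), uniformly on compact sets.
\item[(b)] The law \(\nu_x\) is symmetric, and all its moments are finite.
\end{enumerate}
\end{hyp}

The hypothesis in~\cite{GP} is that \(\Phi_n(\lambda)=n\log\E e^{\ii\lambda W_{11}}\) converges uniformly to \(\Phi\). Since \(\Psi_n=n(e^{\Phi_n/n}-1)\), it implies (a) with the same \(\Phi\). The main examples are \(\alpha\)-stable weights, for which \(\Phi(\lambda)=-c|\lambda|^\alpha\), and sparse weights, equal to a symmetric variable \(Z\) with probability \(c/n\) and to zero otherwise, for which \(\Phi(\lambda)=c(\E e^{\ii\lambda Z}-1)\).

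\begin{hyp}[Activation]\label{hyp2}
The function \(f\colon\R\to\R\) is odd, and \(f(x)=\int e^{\ii\gamma x}\sigma(\dd\gamma)\) for a complex measure \(\sigma\) whose total variation \(|\sigma|\) has finite moments of all orders.
\end{hyp}

In~\cite{GP}, \(f\) is odd and smooth with \(f^{(j)}\in L^1(\R)\) for all \(j\ge0\). Its Fourier transform then decays faster than any power, and Assumption~\ref{hyp2} holds with \(\sigma(\dd\gamma)=\hat f(\gamma)\,\dd\gamma/2\pi\).

\begin{hyp}[Dimensions]\label{hyp3}
The sizes \(m=m(n)\) and \(p=p(n)\) satisfy \(n/m\to\phi\) and \(n/p\to\psi\), with \(0<\phi,\psi<\infty\).
\end{hyp}

Write \(W_i\) for the rows of \(W\) and \(X_j\) for the columns of \(X\), and set
\[
Y_{ij}\coloneqq\frac1{\sqrt m}f(W_i\cdot X_j),\qquad M\coloneqq YY^\top\in\R^{p\times p}.
\]

\begin{thm}[Convergence of matrix moments]\label{thm:moments}
Under Assumptions~\ref{hyp1}--\ref{hyp3}, for every \(k\ge1\), the moment \(\frac1p\tr M^k\) converges in expectation and almost surely to a number \(m_k=m_k(\phi,\psi,f,\Phi,\nu_x)\), whose value is given in Proposition~\ref{prop:moments}.
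\end{thm}

\begin{thm}[Global law]\label{thm:law}
Under Assumptions~\ref{hyp1}--\ref{hyp3}, exactly one probability measure \(\mu\) on \([0,\infty)\) has moments \((m_k)_{k\ge1}\). Almost surely, the empirical spectral measure \(\hat\mu_M\) of \(M\) converges weakly to \(\mu\).
\end{thm}

Theorem~\ref{thm:moments} is~\cite[Theorem 1.4]{GP}, with almost sure convergence in place of convergence in probability. Theorem~\ref{thm:law} is~\cite[Theorem 1.6]{GP} without the requirement, made there, that either \(\Phi\) is bounded, or \(\Phi(\lambda)=-c|\lambda|^\alpha\) and the data are Gaussian.

\subsection{Related work}

For light-tailed weights, the moment computations of~\cite{PW,BP} were followed by a description of the limit through an equivalent linear model~\cite{Peche} and by a resolvent proof~\cite{PS}. Dabo and Male~\cite{DM} computed the traffic distribution for odd polynomial activations and entries with a variance profile. Another line of work conditions on one of the two matrices and treats the kernel as a sample covariance matrix~\cite{LLC,FW}. Local laws for sample covariance matrices with dependent coordinates were recently obtained in~\cite{FMPW,MM}.

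For linear models with heavy tails, global laws were proved in~\cite{Zakharevich,BAG,BDG}. Hypergraphs enter the moment computations of Benaych-Georges and Cabanal-Duvillard~\cite{BGCD}, and Male~\cite{MaleHeavy} described the traffic distribution of heavy Wigner matrices by means of trees.

For the present model, the only earlier proof we know is that of~\cite{GP}. The limiting formulas are due to its authors. We also keep their starting point, namely injective traces and Fourier inversion, and their observation that the oddness of \(f\) cancels terms under sign changes of the frequencies. The expansion that we use from there on is modeled on the high-temperature expansion of the Ising model~\cite{vdW}. Comparing vertices with edges, and bounding a fourth moment to get almost sure convergence, are classical steps in proofs of the Wigner and Marchenko--Pastur laws~\cite{AGZ,BS}.

\subsection{Outline of proofs}

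A \emph{graph} will always be a finite bipartite multigraph \(G=(U\sqcup V,E,\ell)\), where \(E\subseteq U\times V\) and \(\ell(e)\ge1\) is the multiplicity of the edge \(e\). We put \(\ell(G)=\sum_e\ell(e)\). Degrees in \(G\) count multiplicities. When we identify vertices, edges that become parallel add their multiplicities.

\begin{defn}[Injective trace~\cite{Male}]
The mean injective trace of a connected graph \(G\) is
\[
\tau_n^0[G]\coloneqq\frac1p\,\E\sum_{i,j}\ \prod_{uv\in E}Y_{i(u)j(v)}^{\ell(uv)},
\]
where \(i\colon U\to[p]\) and \(j\colon V\to[m]\) range over injective maps.
\end{defn}

Expected moments, and more generally traffic traces, are finite sums of such quantities. The main step is therefore the following result, which is~\cite[Theorem 1.8]{GP}.

\begin{thm}[Convergence in traffic distribution]\label{thm:traffic}
Under Assumptions~\ref{hyp1}--\ref{hyp3}, \(\tau_n^0[G]\) converges for every connected graph \(G\). Its limit is given in Proposition~\ref{prop:traffic}.
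\end{thm}

Attach to the vertices of \(G\) independent copies \(W_u\) of a row of \(W\) and \(X_v\) of a column of \(X\), and let
\[
F_n(G)\coloneqq\E\prod_{uv\in E}f(W_u\cdot X_v)^{\ell(uv)},\qquad \rho(G)\coloneqq|U|+|V|-\tfrac12\ell(G)-1.
\]
Counting the injective maps gives
\begin{equation}\label{eq:tau}
\tau_n^0[G]=(1+o(1))\,\phi^{\ell(G)/2-|V|}\,\psi^{1-|U|}\;n^{\rho(G)}F_n(G).
\end{equation}
The power \(f^\ell\) is represented by the convolution power \(\sigma^{*\ell}\), and the \(n\) coordinates in the scalar products are i.i.d. Hence, with \(\sigma_G\coloneqq\bigotimes_{e\in E}\sigma^{*\ell(e)}\),
\begin{equation}\label{eq:fourier}
F_n(G)=\int_{\R^E}q_n(\gamma)^n\,\sigma_G(\dd\gamma),\qquad q_n(\gamma)\coloneqq\E\prod_{uv\in E}e^{\ii\gamma_{uv}w_ux_v},
\end{equation}
where \(w_u\sim\nu_w\) and \(x_v\sim\nu_x\) are independent scalars.

We write each exponential in \(q_n\) as \(\cos+\,\ii\sin\) and expand. By symmetry, the edges that carry a sine must form a subgraph with even degrees, and each vertex of \(U\) on this subgraph contributes a factor of order \(1/n\). Thus \(q_n^n\) becomes a sum over lists of even subgraphs, and the order of each term is explicit. A single counting lemma shows that no term surviving the integration is of larger order than \(n^{-\rho(G)}\), and describes those of exactly this order.

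\subsection{Overview}

Section~\ref{sec:traffic} proves Theorem~\ref{thm:traffic}, except for the counting lemma, which is proved in Section~\ref{sec:comb}. Theorem~\ref{thm:moments} is deduced in Section~\ref{sec:moments} and Theorem~\ref{thm:law} in Section~\ref{sec:law}. No result of~\cite{GP} is used.

\section{Convergence in traffic distribution}\label{sec:traffic}

In this section and the next, \(G\) is a fixed connected graph and \(\rho=\rho(G)\).

\subsection{Preliminaries}

We need one estimate on the weights. Since \(\min(1,w^2)\le7(1-\frac{\sin w}{w})=7\int_0^1(1-\cos\lambda w)\,\dd\lambda\) and the functions \(\Psi_n\) are uniformly bounded on \([0,1]\), there is a constant \(\kappa\ge1\) such that, for all \(n\),
\begin{equation}\label{eq:kappa}
\E\min(1,W_{11}^2)\le\frac\kappa n,\qquad\text{and hence}\qquad 0\le-\Psi_n(\lambda)\le2\kappa(1+\lambda^2).
\end{equation}
The second bound follows from \(1-\cos\lambda w\le2(1+\lambda^2)\min(1,w^2)\), and it passes to the limit \(\Phi\).

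Next we describe the objects that index the limit. Let \(\cH\) be a list \(A_1,\dots,A_K\) of nonempty subsets of \(U\), with \(K\ge0\). Its \emph{incidence graph} has vertex set \(U\sqcup[K]\) and joins each \(j\) to the elements of \(A_j\). The components of this graph partition \(U\) into \emph{classes}. We write \(G/\cH\) for the graph obtained from \(G\) by identifying each class to one vertex. A \emph{double tree} is a tree in which every edge has multiplicity two.

\begin{defn}[Admissible family]\label{def:adm}
Suppose that all degrees in \(G\) are even. A set \(\cH\) of subsets of \(U\), each of size at least two, is \emph{admissible} if
\begin{enumerate}
\item[(a)] its incidence graph is a forest;
\item[(b)] \(G/\cH\) is a double tree;
\item[(c)] any two distinct vertices of the same class with a common neighbor in \(G\) lie in a common member of \(\cH\).
\end{enumerate}
The set of admissible families is denoted by \(\cA(G)\). If \(G\) has a vertex of odd degree, we put \(\cA(G)=\emptyset\).
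\end{defn}

If an admissible family has \(c\) classes, then (a) gives \(\sum_{A\in\cH}(|A|-1)=|U|-c\) and (b) gives \(\ell(G)/2=c+|V|-1\). Therefore
\begin{equation}\label{eq:rank}
\sum_{A\in\cH}(|A|-1)=\rho\qquad\text{for }\cH\in\cA(G).
\end{equation}

\subsection{The limiting injective trace}

For \(\gamma\in\R^E\), \(u\in U\) and \(A\subseteq U\), define
\[
\xi_u\coloneqq\sum_{v\colon uv\in E}\gamma_{uv}x_v,\qquad h_A(\gamma)\coloneqq\E\prod_{u\in A}\Phi(\xi_u),\qquad g(\gamma)\coloneqq\exp\sum_{u\in U}\E\,\Phi(\xi_u).
\]
By~\eqref{eq:kappa}, \(0<g\le1\) and \(h_A\) has polynomial growth. Polynomials are \(|\sigma_G|\)-integrable, so we may set
\[
C_G(\cH)\coloneqq\int_{\R^E}g\prod_{A\in\cH}h_A\,\dd\sigma_G,\qquad L(G)\coloneqq\sum_{\cH\in\cA(G)}C_G(\cH).
\]

\begin{prop}\label{prop:traffic}
We have \(n^{\rho}F_n(G)\to L(G)\). Consequently, by~\eqref{eq:tau},
\[
\lim_{n\to\infty}\tau_n^0[G]=\phi^{\ell(G)/2-|V|}\,\psi^{1-|U|}\,L(G).
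\]
\end{prop}

\begin{rmk}
This is the formula of~\cite[Proposition 2.14]{GP}, with its product over blocks multiplied out. To see this, consider for each class the subgraph formed by the edges at that class. By (b), these subgraphs are connected, they are glued along \(V\) in a tree, and their vertices in \(V\) have degree two. As all degrees are even, none of them is separated by a vertex of \(V\). They are thus the blocks of an admissible graph in the sense of~\cite[Definition 2.7]{GP}. Our conditions (a) and (c) are conditions (f) and (e) of~\cite[Definition 2.9]{GP}, so \(\cH\) amounts to an admissible decomposition of each block having at least two vertices in \(U\). Finally, \(C_G(\cH)\) factorizes over the classes into the coefficients of~\cite[Definitions 2.12 and 2.13]{GP}.
\end{rmk}

\subsection{Proof of convergence of the injective trace}

Every function \(h\) on \(\R^E\) has a unique decomposition \(h=\sum_{S\subseteq E}h^S\), where \(h^S\) is odd in \(\gamma_e\) for \(e\in S\) and even in \(\gamma_e\) for \(e\notin S\). Explicitly,
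\[
h^S(\gamma)=2^{-|E|}\sum_{\varepsilon\in\{\pm1\}^E}\Big(\prod_{e\in S}\varepsilon_e\Big)\,h\big((\varepsilon_e\gamma_e)_{e\in E}\big).
\]
Call \(S\subseteq E\) \emph{even} if every vertex lies on an even number of edges of \(S\), multiplicities being ignored. Let \(U(S)\) be the set of vertices of \(U\) that lie on an edge of \(S\). If \(S\) is even and nonempty, then some \(v\in V\) lies on two of its edges, so \(|U(S)|\ge2\).

\begin{lem}\label{lem:parts}
\leavevmode
\begin{enumerate}
\item[(a)] The functions \(q_n\) and \(q_n^\emptyset\) take values in \([-1,1]\). If \(S\) is not even, then \(q_n^S=0\). If \(S\) is even, then
\[
n^{|U(S)|}\,|q_n^S(\gamma)|\le b_S(\gamma)\coloneqq\kappa^{|U(S)|}\,\E\prod_{uv\in S}(1+|\gamma_{uv}|)(1+|x_v|).
\]
\item[(b)] Pointwise on \(\R^E\), we have \(n^{|U(S)|}q_n^S\to h_{U(S)}^S\), and \((q_n^\emptyset)^{n-K}\to g\) for every fixed \(K\).
\end{enumerate}
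\end{lem}

\begin{proof}
(a) By symmetry \(q_n\) is real, and \(q_n^\emptyset\) is an average of values of \(q_n\). This gives the first claim. Expanding the product in~\eqref{eq:fourier}, we find
\[
q_n^S(\gamma)=\ii^{|S|}\,\E\prod_{uv\in S}\sin(\gamma_{uv}w_ux_v)\prod_{uv\in E\setminus S}\cos(\gamma_{uv}w_ux_v).
\]
If a vertex lies on an odd number of edges of \(S\), negating its variable \(w_u\) or \(x_v\) negates the product and preserves its law, so \(q_n^S=0\). For even \(S\), use
\[
|\sin(\gamma wx)|\le\min(1,|w|)\,(1+|\gamma|)(1+|x|).
\]
Each \(u\in U(S)\) occurs in at least two sines, so by~\eqref{eq:kappa} the expectation over \(w_u\) contributes at most \(\kappa/n\).

(b) Integrating out the \(w_u\) gives
\[
q_n=\E\prod_{u\in U}\Big(1+\frac{\Psi_n(\xi_u)}n\Big)=\sum_{A\subseteq U}n^{-|A|}h_{n,A},\qquad h_{n,A}\coloneqq\E\prod_{u\in A}\Psi_n(\xi_u).
\]
By~\eqref{eq:kappa} and dominated convergence, \(h_{n,A}\to h_A\) pointwise. Since \(h_{n,A}\) does not depend on \(\gamma_{uv}\) for \(u\notin A\), its part \(h_{n,A}^S\) vanishes unless \(U(S)\subseteq A\). The first limit follows. Each \(h_{\{u\}}\) is even in every coordinate, because the \(x_v\) are independent and symmetric. Thus \(q_n^\emptyset=1+n^{-1}\sum_uh_{\{u\}}+o(n^{-1})\), which gives the second limit.
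\end{proof}

Because \(f\) is odd, the reflection \(\gamma\mapsto-\gamma\) sends \(\sigma^{*\ell}\) to \((-1)^\ell\sigma^{*\ell}\). A function that is odd or even in \(\gamma_e\) therefore has zero integral against \(\sigma_G\) unless its parity is that of \(\ell(e)\). This suggests the next definition.

\begin{defn}[Cover]
A \emph{cover} is a list \(\bS=(S_1,\dots,S_K)\) of nonempty even subsets of \(E\), with \(K\ge0\) and repetitions allowed, such that \(\#\{j\colon e\in S_j\}\equiv\ell(e)\pmod 2\) for every \(e\in E\). We put
\[
\cost(\bS)\coloneqq\sum_{j=1}^K\big(|U(S_j)|-1\big),
\]
and call the cover \emph{tight} if \(\cost(\bS)=\rho\).
\end{defn}

\begin{ex}
A double tree has \(\rho=0\), and its only cover is the empty list. A simple cycle of length \(2r\ge4\) has \(\rho=r-1\). Its covers consist of an odd number of copies of \(E\), and only the single copy is tight.
\end{ex}

\begin{lem}[Counting lemma]\label{lem:count}
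Every cover has cost at least \(\rho\). In a tight cover, the sets \(S_j\) partition the edges of multiplicity one, and the sets \(U(S_j)\) are distinct and form an admissible family.
\end{lem}

We postpone the proof to Section~\ref{sec:comb} and first derive the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:traffic}]
Let \(\delta=q_n-q_n^\emptyset\), which is the sum of the \(q_n^S\) over nonempty even sets \(S\). By Lemma~\ref{lem:parts}(a), \(|\delta|\le b/n^2\), where \(b=\sum_Sb_S\) has polynomial growth. Fix an integer \(N\ge\max(\rho,0)\). For \(n>N\), Taylor's formula for \(t\mapsto t^n\) on \([-1,1]\) gives
\[
\Big|q_n^n-\sum_{K=0}^N\binom nK(q_n^\emptyset)^{n-K}\delta^K\Big|\le\binom n{N+1}|\delta|^{N+1}\le\Big(\frac bn\Big)^{N+1}
\]
on all of \(\R^E\). Expand \(\delta^K\) and integrate against \(\sigma_G\). By parity only covers remain, so
\[
n^\rho F_n(G)=\sum_{K=0}^N\ \sum_{\substack{\bS=(S_1,\dots,S_K)\\ \text{cover}}}n^{\rho-\cost(\bS)}\,\frac1{n^K}\binom nK\int(q_n^\emptyset)^{n-K}\prod_{j=1}^Kn^{|U(S_j)|}q_n^{S_j}\,\dd\sigma_G+O(n^{-1}).
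\]
By Lemma~\ref{lem:parts}, the integrand is dominated by \(\prod_jb_{S_j}\) and the integral converges to
\[
I(\bS)\coloneqq\int g\prod_{j=1}^Kh_{U(S_j)}^{S_j}\,\dd\sigma_G.
\]
By Lemma~\ref{lem:count}, the terms of covers that are not tight tend to zero. A tight cover has \(K\le\rho\le N\) distinct members, and its \(K!\) orderings compensate the limit \(1/K!\) of \(n^{-K}\binom nK\). Writing \(\cT(G)\) for the set of unordered tight covers, we have proved that
\begin{equation}\label{eq:tight}
\lim_{n\to\infty}n^\rho F_n(G)=\sum_{\bS\in\cT(G)}I(\bS).
\end{equation}

To identify this sum with \(L(G)\), take \(\cH=\{A_1,\dots,A_K\}\in\cA(G)\) and expand
\[
C_G(\cH)=\sum_{S_1,\dots,S_K\subseteq E}\ \int g\prod_{j=1}^Kh_{A_j}^{S_j}\,\dd\sigma_G.
\]
The function \(h_A\) depends only on the edges at \(A\). It is unchanged when all coordinates at one vertex are negated, since \(\Phi\) is even and \(\nu_x\) is symmetric. Hence in a nonzero term each \(S_j\) is even and \(U(S_j)\subseteq A_j\). As \(g\) is even in every coordinate, the nonempty \(S_j\) form a cover. Its cost is at least \(\rho=\sum_j(|A_j|-1)\), by Lemma~\ref{lem:count} and~\eqref{eq:rank}, and this forces \(U(S_j)=A_j\) for every \(j\). So \(C_G(\cH)\) is the sum of \(I(\bS)\) over those \(\bS\in\cT(G)\) whose sets \(U(S_j)\) make up \(\cH\). By Lemma~\ref{lem:count}, summing over \(\cH\in\cA(G)\) counts each tight cover exactly once.
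\end{proof}

\section{The combinatorial estimate}\label{sec:comb}

We use twice the fact that a graph with \(a\) vertices and \(c\) components has at least \(a-c\) edges, with equality exactly when it is a forest.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let \(\bS\) be a cover, let \(\cH\) be the list of the sets \(A_j=U(S_j)\), and let \(c\) be its number of classes. The incidence graph has \(|U|+K\) vertices, \(\sum_j|A_j|\) edges and \(c\) components. Thus
\begin{equation}\label{eq:first}
\cost(\bS)\ge|U|-c,
\end{equation}
with equality exactly when the incidence graph is a forest.

Fix a class \(D\) and a vertex \(v\in V\). Each \(A_j\) lies inside \(D\) or is disjoint from it. So the edges of \(S_j\) between \(v\) and \(D\) are either all of its edges at \(v\) or none of them, and in both cases their number is even. Since \(\bS\) is a cover, \(\sum_{u\in D\colon uv\in E}\ell(uv)\) is even. All multiplicities in the connected graph \(G/\cH\) are therefore at least two, and so
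\begin{equation}\label{eq:second}
\tfrac12\ell(G)\ge c+|V|-1,
\end{equation}
with equality exactly when \(G/\cH\) is a double tree. Adding~\eqref{eq:first} and~\eqref{eq:second} gives \(\cost(\bS)\ge\rho\).

Now let \(\bS\) be tight. Both inequalities are then equalities, which gives (a) and (b) of Definition~\ref{def:adm}. By (a), \(|A_j\cap A_{j'}|\le1\) for \(j\ne j'\), so the \(A_j\) are distinct. Let \(uv\in S_j\). As \(S_j\) is even, it contains a second edge \(u'v\). By (b), both edges have multiplicity one, and \(u'\) is the only other neighbor of \(v\) in the class of \(u\). In particular \(u'\) is determined by \(uv\). Since \(\{u,u'\}\subseteq A_j\), the index \(j\) is determined by \(uv\) too, so the \(S_j\) are disjoint. Every edge of multiplicity one belongs to some \(S_j\) by the definition of a cover, so the \(S_j\) partition these edges.

If distinct vertices \(u,u'\) of one class have a common neighbor \(v\), then \(\ell(uv)=1\) by (b). Hence \(uv\in S_j\) for some \(j\), and \(u,u'\in A_j\) as above. This is (c). Finally, the degree of a vertex in \(G\) is congruent modulo two to the sum of its degrees in the \(S_j\), so it is even.
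\end{proof}

\section{Convergence of matrix moments}\label{sec:moments}

Let \(\Gamma_k\) be the cycle \(u_1v_1u_2\cdots u_kv_ku_1\), a double edge when \(k=1\), and let \(\cP(k)\) be the set of partitions of \([k]\). For \(\eta,\pi\in\cP(k)\), form \(\Gamma_k^{\eta,\pi}\) by identifying the \(u_i\) according to \(\eta\) and the \(v_i\) according to \(\pi\). We write \(\Gamma_k^\eta\) when no \(v_i\) are identified. Sorting the terms of the trace by the coincidences among their indices gives
\begin{equation}\label{eq:cycle}
\E\,\frac1p\tr M^k=\sum_{\eta,\pi\in\cP(k)}\tau_n^0\big[\Gamma_k^{\eta,\pi}\big].
\end{equation}

\subsection{Preliminaries on set partitions}

Let \(\NC(k)\) be the set of noncrossing partitions of \([k]\). Place \(\pi\in\NC(k)\) on the \(v_i\). Its \emph{Kreweras complement} \(\pi^c\) is the coarsest partition of the \(u_i\) such that \(\pi\cup\pi^c\) is noncrossing on \(\Gamma_k\). We recall from~\cite[Lecture 9]{NS} that \(|\pi|+|\pi^c|=k+1\) and that \(|\NC(k)|\) is the \(k\)th Catalan number, which is at most \(4^k\). The next lemma is classical.

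\begin{lem}\label{lem:kreweras}
The graph \(\Gamma_k^{\theta,\pi}\) is a double tree if and only if \(\pi\in\NC(k)\) and \(\theta=\pi^c\). In that case, if only the \(v_i\) are identified, the edges at the vertices of any block \(B\in\pi^c\) form a copy of \(\Gamma_{|B|}\).
\end{lem}

\begin{proof}
Up to relabeling, the closed walks of length \(2k\) that trace a double tree are the contour walks of rooted plane trees with \(k\) edges, which are also counted by the \(k\)th Catalan number~\cite[Section 2.1]{AGZ}. For a contour walk, \(\theta\cup\pi\) is noncrossing and has \(k+1\) blocks, so \(\theta=\pi^c\). As the counts agree, every \(\pi\in\NC(k)\) occurs. Between cyclically consecutive visits to the vertex \(B\) of the tree, the walk leaves and returns through the same neighbor, a different one each time. This gives the last claim.
\end{proof}

\subsection{Convergence in expectation}

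\begin{prop}\label{prop:moments}
The expectation of \(\frac1p\tr M^k\) converges to
\begin{equation}\label{eq:mk}
m_k=\sum_{\pi\in\NC(k)}\Big(\frac\phi\psi\Big)^{k-|\pi|}\prod_{B\in\pi^c}t_{|B|},\qquad\text{where}\quad t_r\coloneqq\sum_{\eta\in\cP(r)}\psi^{1-|\eta|}L(\Gamma_r^\eta).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:traffic}, the sum~\eqref{eq:cycle} converges to
\[
\sum_{\eta,\pi\in\cP(k)}\phi^{k-|\pi|}\psi^{1-|\eta|}\sum_{\cH\in\cA(\Gamma_k^{\eta,\pi})}C_{\Gamma_k^{\eta,\pi}}(\cH).
\]
All degrees in these graphs are even. By Lemma~\ref{lem:kreweras}, condition (b) of Definition~\ref{def:adm} says that \(\pi\) is noncrossing, that \(\eta\) refines \(\pi^c\), and that the classes of \(\cH\) correspond to the blocks of \(\pi^c\). In particular, for \(\Gamma_r^\eta\) it says that there is only one class. Conditions (a) and (c) concern each class separately. So, given \(\pi\), choosing \((\eta,\cH)\) amounts to choosing, for every \(B\in\pi^c\), a partition \(\eta_B\) of \(B\) and a family \(\cH_B\in\cA(\Gamma_{|B|}^{\eta_B})\). Different classes involve different variables \(\gamma_e\), so the integral attached to \(\cH\) is the product of those attached to the \(\cH_B\). Finally, \(|\pi^c|=k+1-|\pi|\) gives \(\psi^{1-|\eta|}=\psi^{|\pi|-k}\prod_B\psi^{1-|\eta_B|}\).
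\end{proof}

\begin{rmk}
Formula~\eqref{eq:mk} is that of~\cite[Proposition 4.10]{GP}, with the powers of \(\psi\) regrouped. The blocks of \(\pi^c\) are the sets \(W_i^\pi\) there, and \(t_1=C_2(f)\). The innermost sum there lists \(\cA(\Gamma_r^\eta)\), which can be done as follows. View \(\Gamma_r^\eta\) as a multigraph on \(U\), with each \(v_i\) as an edge and loops discarded, and let \(D_1,\dots,D_R\) be the vertex sets of its biconnected components (with \(R=0\) if \(|U|=1\)). They form an admissible family, and replacing two intersecting members by their union preserves admissibility. Every admissible family arises in this way. Indeed, by (a) and (c), every cycle, and hence every \(D_j\), lies in a single member, and a simple path between two points of a member stays inside that member.
\end{rmk}

\subsection{Almost sure convergence}

\begin{lem}\label{lem:fourth}
For every \(k\ge1\), we have \(\E\big(\tr M^k-\E\tr M^k\big)^4=O(n^2)\).
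\end{lem}

\begin{proof}
For a graph \(G\), not necessarily connected, let \(|G|\) and \(c(G)\) be its numbers of vertices and of components. Since \(F_n\) factorizes over components, Proposition~\ref{prop:traffic} gives
\begin{equation}\label{eq:order}
m^{-\ell(G)/2}F_n(G)=O\big(n^{c(G)-|G|}\big).
\end{equation}
Identifying two vertices lowers \(|G|\) by one and \(c(G)\) by at most one, so it cannot decrease this exponent.

Write \(\tr M^k=\sum_\omega Y_\omega\), where \(\omega=(i_1,j_1,\dots,i_k,j_k)\) runs over closed walks alternating between rows and columns, and \(Y_\omega\) is the product of the entries along \(\omega\). The fourth central moment equals
\[
\sum_{\omega_1,\dots,\omega_4}\E\prod_{a=1}^4\big(Y_{\omega_a}-\E Y_{\omega_a}\big).
\]
A walk that shares no vertex with the other three uses its own rows of \(W\) and columns of \(X\), and the summand then vanishes by independence. In the remaining summands, the graph \(G\) traced by the four walks has \(c(G)\le2\). Multiplying out such a summand gives sixteen terms \(\pm m^{-\ell(G')/2}F_n(G')\), where \(G'\) is traced by the same walks after some of them have been moved to fresh vertices. As \(G\) is obtained from \(G'\) by identifications, \eqref{eq:order} shows that each term is \(O(n^{2-|G|})\). Up to relabeling there are finitely many quadruples of walks, and each has \(O(n^{|G|})\) labelings.
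\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Proposition~\ref{prop:moments} gives convergence in expectation. By Lemma~\ref{lem:fourth}, the fourth central moments of \(\frac1p\tr M^k\) are \(O(n^{-2})\). Markov's inequality and the Borel--Cantelli lemma then give almost sure convergence.
\end{proof}

\section{Weak convergence of the empirical spectral measure}\label{sec:law}

It remains to bound the growth of \(m_k\). Lemma~\ref{lem:parts}(a) is enough for this, because a tight cover uses each edge at most once.

\begin{lem}\label{lem:growth}
There is a constant \(C\) such that \(0\le m_k\le(Ck)^{2k}\) for all \(k\ge1\).
\end{lem}

\begin{proof}
We have \(m_k\ge0\) since \(M\) is positive semidefinite. Let \(G=\Gamma_r^\eta\). Each of its \(r\) vertices in \(V\) has degree two. By Lemma~\ref{lem:count}, a tight cover partitions the edges of multiplicity one, and by evenness it keeps together the two edges at any \(v\in V\). It is thus determined by a partition of a fixed set of at most \(r\) points, so \(|\cT(G)|\le r^r\).

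Put \(a=\kappa\,\E(1+|X_{11}|)^2\ge1\) and \(s=\int(1+|\gamma|)\,|\sigma|(\dd\gamma)\). An even set \(S\) meets \(|S|/2\) vertices of \(V\), each twice, and at most \(|S|/2\) vertices of \(U\). By Lemma~\ref{lem:parts},
\[
\big|h_{U(S)}^S\big|\le b_S\le a^{|S|/2}\prod_{e\in S}(1+|\gamma_e|).
\]
The members of a tight cover \(\bS\) are disjoint and \(0<g\le1\), so
\[
|I(\bS)|\le a^r\int\prod_{e\in E}(1+|\gamma_e|)\,\dd|\sigma_G|\le a^rs^{2r},
\]
where we used \(1+|\gamma+\gamma'|\le(1+|\gamma|)(1+|\gamma'|)\) on the double edges. By~\eqref{eq:tight}, \(|L(G)|\le(as^2r)^r\). As \(|\cP(r)|\le r^r\), it follows that \(|t_r|\le C_1^r\,r^{2r}\) with \(C_1=as^2\max(1,1/\psi)\). The sum in~\eqref{eq:mk} has at most \(4^k\) terms, and in each of them the block sizes add up to \(k\). Therefore \(m_k\le\big(4C_1\max(1,\phi/\psi)\big)^kk^{2k}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
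Carleman's criterion~\cite[Chapter 4]{Schmudgen} states that if \(\sum_km_k^{-1/(2k)}=\infty\), then at most one probability measure on \([0,\infty)\) has moments \((m_k)\). It applies by Lemma~\ref{lem:growth}. By Theorem~\ref{thm:moments}, almost surely all moments of \(\hat\mu_M\) converge to the \(m_k\). On this event the measures \(\hat\mu_M\) are tight and every power of \(x\) is uniformly integrable. Hence weak limit points exist, and each is a probability measure on \([0,\infty)\) with moments \((m_k)\). There is therefore exactly one such measure \(\mu\), and \(\hat\mu_M\to\mu\).
\end{proof}

\end{document}
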